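\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,palatino}
\usepackage{enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title{A direct proof of the $b$-symplectic slice theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We deduce the $b$-symplectic slice theorem of Braddell, Kiesenhofer and Miranda from its symplectic counterpart by means of one flow and one change of defining function, with no Moser argument for $b$-forms. The proof also applies to actions which are not Hamiltonian along the leaves. For these the model has one more term, and an example shows that it cannot be omitted.
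\end{abstract}

\maketitle

\section{Introduction}

A compact group of diffeomorphisms acts linearly in suitable coordinates around a fixed point \cite{bochner}, and around an arbitrary orbit it is modelled on a homogeneous vector bundle \cite{palais}. An invariant symplectic form can be included in this model. This was done for Hamiltonian actions by Marle \cite{marle} and by Guillemin and Sternberg \cite{GS}, and for all symplectic actions by Ortega and Ratiu \cite{OR}.

For $b$-symplectic manifolds \cite{GMP14} the orbits which need a new model are those in the critical hypersurface. Guillemin, Miranda, Pires and Scott \cite{GMPS} split a toric action near this hypersurface into an action on a symplectic leaf and a circle action across the leaves. Braddell, Kiesenhofer and Miranda \cite{BKM} gave a slice theorem for compact connected groups acting transversally to the leaves. Matveeva and Miranda \cite{MM} carried it over to $b^m$-symplectic manifolds as the basis of a reduction theory, which has recently been extended to non-free actions in \cite{BDM}.

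The aim of this article is to give a short proof of the theorem of \cite{BKM}. Its statement refers to the symplectic slice theorem, so we begin with the latter \cite[Proposition 2.1 and Theorem 2.2]{OR}.

\begin{theorem}\label{thm:symplectic}
Let a compact Lie group $H$, not necessarily connected, act on a symplectic manifold $(\LL,\beta)$ preserving $\beta$. For $z\in\LL$ put $T=T_z(H\cdot z)$ and
$$V_z=T^\beta/(T\cap T^\beta),\qquad \mathfrak{k}=\{\zeta\in\h : \zeta_\LL(z)\in T^\beta\}.$$
Choose splittings $\mathfrak{k}=\h_z\oplus\m$ and $\h=\mathfrak{k}\oplus\mathfrak{q}$ invariant under the isotropy group $H_z$. Then an invariant neighbourhood of $H\cdot z$ is equivariantly symplectomorphic to a neighbourhood of the zero section of
$$Y^H_z=H\times_{H_z}(\m^*\times V_z),$$
equipped with the form $\omega_{MGS}$ described below, by a map sending $z$ to $[e,0,0]$.
\end{theorem}

\begin{remark}
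Let $\beta_V$ be the symplectic form of $V_z$ and $J:V_z\to\h_z^*$ the quadratic moment map. Let $\vartheta$ be the left Maurer--Cartan form of $H$ and $o_z:H\to\LL$ the orbit map. Then $\omega_{MGS}$ is the invariant closed form whose pullback to $H\times\m^*\times V_z$ is
\begin{equation}\label{eq:MGS}
o_z^*\beta-d\langle \rho+J(v),\vartheta\rangle+\beta_V ,\qquad \rho\in\m^*,\ v\in V_z .
\end{equation}
It is non-degenerate near the zero section.
\end{remark}

We write $S^1=\R/\Z$ and denote by $\Z_k$ its subgroup of order $k$. On $T^*S^1=S^1\times\R$, with coordinates $(t,a)$, the standard $b$-symplectic form of modular period $c$ is $\omega_c=c\,dt\wedge\frac{da}{a}$. Our result is the following.

\begin{theorem}\label{thm:main}
Let a compact connected Lie group $G$ act on a $b$-symplectic manifold $(M,Z,\omega)$ preserving $\omega$. Suppose that $Z$ is compact and connected, that it has a compact symplectic leaf, and that the orbits in $Z$ are transverse to the leaves. Let $c$ be the modular period, $\LL\subset Z$ a leaf, and $H$ the identity component of the stabilizer of $\LL$.
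\begin{enumerate}[(i)]
\item $G$ has a central circle subgroup $S^1$ acting transversally to the leaves. Fix any such circle and let $\Z_k$ be its subgroup preserving $\LL$. Then $H$ is compact and $G\cong(S^1\times H)/\Z_k$.

\item A collar of $Z$ has a $k$-fold cover $\tilde M=(-\epsilon,\epsilon)\times\tilde Z$, with $\tilde Z=S^1\times\LL$, on which the action lifts to an action of $\tilde G=S^1\times H$. The circle translates the factor $S^1$, and $H$ acts symplectically on the factor $\LL$.

\item Let $X$ be the vector field generating the circle action. For $\zeta\in\h$ the function $\lambda(\zeta)=\omega(X,\zeta_M)$ is constant near $Z$. For $z\in\LL$, a neighbourhood in $\tilde M$ of the orbit $S^1\times(H\cdot z)$ is $\tilde G$-equivariantly $b$-symplectomorphic to a neighbourhood of the zero section $\tilde G/H_z$ of $\tilde E=T^*S^1\times Y_z^H$, with the form
\begin{equation}\label{eq:model}
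\tilde\omega_0=\omega_{kc}+\omega_{MGS}+dt\wedge\lambda .
\end{equation}
Here $\lambda\in\h^*$ is viewed as an invariant one-form on $H/H_z$ and pulled back to $Y^H_z$. The orbit is mapped onto the zero section.

\item Every $G$-orbit in $Z$ contains a point $z\in\LL$. A neighbourhood of it in $M$ is $G$-equivariantly $b$-symplectomorphic to a neighbourhood of the zero section of $E=(T^*S^1\times Y^H_z)/\Z_l$. Here $\Z_l\subset\Z_k$ is the stabilizer of $H\cdot z$. It acts on $T^*S^1$ by cotangent lifts of translations, and on $Y^H_z$ by vector bundle automorphisms.

\item If the fundamental vector fields of $H$ on $\LL$ are Hamiltonian, then $\lambda=0$ and
$$\tilde\omega_0=\omega_{kc}+\omega_{MGS}.$$
In general, \textup{(iii)} holds with this product form if and only if $\lambda=0$.
\end{enumerate}
\end{theorem}

The slice theorem is stated twice in \cite{BKM}, both times with the product form. In Section 6 of that paper, where it is proved, the action is assumed to be Hamiltonian along a leaf. Under that assumption $\lambda=0$, and (i)--(iv) are the four assertions of \cite[Theorem 3]{BKM}. The statement in the introduction of \cite{BKM} leaves the assumption out, and read literally its parts (iii) and (iv) are false: see Example \ref{ex:torus}. Theorem \ref{thm:main} covers all the actions allowed by that statement, and gives the product form in every case in which it is valid (Remark \ref{rem:sharp}). The action need not be effective.

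The proof rests on one observation. Extending a leaf across the collar gives a hypersurface $S=(-\epsilon,\epsilon)\times\LL$ on which $\omega$ has no pole. Flowing along the kernel of $\omega|_S$ turns this restriction into the symplectic form $\beta$ of the leaf. The circle sweeps out the collar from $S$, so on the cover $S^1\times S$ the form is
$$dt\wedge\Big(kc\,\frac{dr}{r}+\nu\Big)+\beta ,$$
where $r$ is the collar coordinate and $\nu$ is a closed one-form. Near an orbit $\nu-\lambda$ is exact, and it can be absorbed into $dr/r$.

The argument of \cite{BKM} passes through the $b$-Moser theorem along $Z$, a second equivariant $b$-Moser theorem along an orbit, Sadowski's theorem on equivariant fibrations, the conjugacy of compact groups of circle diffeomorphisms to rotation groups, and a division into cases according to the structure of $G$ and of the isotropy group. None of these is needed here. Apart from basic facts, we quote only Theorem \ref{thm:symplectic} and the fibration of $Z$ over the circle, which are the results that define the terms $\omega_{MGS}$ and $c$ of the statement.

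Several of the ingredients are known. The product cover is the one used in \cite{BKM}, following \cite{sadowski, BO}. The rescaling of the defining function appears in \cite[Section 4]{BKM} for simply connected leaves. Straightening a closed two-form along its kernel is a classical step in proofs of Darboux's theorem. The full stabilizer of a leaf is used for reduction in \cite{BDM}, and the vanishing argument in (v) is the one applied to modular weights in \cite[Proposition 2.28]{BDM}.

\section{Preliminaries}

The hypotheses of Theorem \ref{thm:main} are in force from now on. As in \cite{GMP14, BKM}, the manifolds $M$ and $Z$ are oriented by definition.

\subsection{$b$-Forms on an invariant collar}

Choose a $G$-invariant Riemannian metric. The orientations determine a unit normal field along $Z$, which is invariant because $G$ is connected. The normal exponential map therefore identifies a neighbourhood of $Z$ with
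$$N=I\times Z,\qquad I=(-\epsilon,\epsilon),$$
where $G$ acts on the second factor only. Let $r$ be the coordinate on $I$. We shall decrease $\epsilon$ when convenient, and we omit pullbacks by projections from the notation.

A $b$-form on $N$ is the sum of a smooth form and a term $\alpha_r\wedge\frac{dr}{r}$, with $\alpha_r$ a smooth family of forms on $Z$. Since $(\alpha_r-\alpha_0)/r$ is smooth, the family can be taken constant, and the decomposition is then unique. In particular
\begin{equation}\label{eq:collar}
\omega=\alpha\wedge\frac{dr}{r}+\sigma,\qquad \alpha\in\Omega^1(Z),\quad \sigma\in\Omega^2(N).
\end{equation}
Uniqueness, applied to $g^*\omega=\omega$ and to $d\omega=0$, shows that $\alpha$ and $\sigma$ are invariant and closed.

\subsection{The fibration of the critical hypersurface}

The form $\alpha$ vanishes nowhere, its kernel is tangent to the symplectic leaves in $Z$, and $\sigma$ restricts to the symplectic form of each leaf \cite{GMP14}. We put $\beta=\sigma|_\LL$. As $Z$ is compact and connected and has a compact leaf, it is a mapping torus \cite[Theorem 13]{GMP11}: there is a fibration $\pi:Z\to S^1$, whose fibres are the leaves, such that
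$$\alpha=c\,d\pi .$$
The constant $c>0$ is the modular period. We arrange that $\LL=\pi^{-1}(0)$ and regard $\pi$ as a map on $N$ independent of $r$.

\section{Transverse actions and a trivializing cover}

\begin{proposition}\label{prop:group}
There is a homomorphism $\chi:G\to S^1$ with
\begin{equation}\label{eq:chi}
\pi(g\cdot x)=\pi(x)+\chi(g),\qquad g\in G,\ x\in N,
\end{equation}
and part \textup{(i)} of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Since $d\pi$ is invariant and $N$ is connected, $\pi(g\cdot x)-\pi(x)$ does not depend on $x$. This defines a smooth homomorphism $\chi$. Its kernel $K$ is the stabilizer of $\LL$, so $K$ and its identity component $H$ are compact.

Transversality means that $d\chi\neq0$. Now $\g$ is the sum of its centre and of $[\g,\g]$, and $d\chi$ vanishes on the latter. Hence $\chi$ is non-trivial on the connected centre of $G$. This is a product of circles, and $\chi$ is non-trivial on one of the factors, which is then a transverse central circle.

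Given any such circle, identify it with $S^1$ so that $\chi(t)=kt$ with $k\geq1$. Then $S^1\cap K=\Z_k$, and $S^1\cap H=\Z_m$ for some divisor $m$ of $k$. Multiplication $\tilde G=S^1\times H\to G$ is a homomorphism which is bijective on Lie algebras, so it is a covering. Precomposing it with $t\mapsto\frac km t$ on the first factor gives a surjection whose kernel projects isomorphically onto $\{t:\frac km t\in\Z_m\}=\Z_k$. Thus $G\cong(S^1\times H)/\Z_k$.
\end{proof}

We let $\tilde G$ act on $N$ through the multiplication map. The hypersurface
$$S=I\times\LL=\{x\in N:\pi(x)=0\}$$
is invariant under $K=\ker\chi$, a group which contains both $H$ and $\Z_k$.

\begin{proposition}\label{prop:cover}
The map
$$p:\tilde M=S^1\times S\longrightarrow N,\qquad p(t,s)=t\cdot s,$$
is a $k$-fold cover, whose fibres are the orbits of the $\Z_k$-action
\begin{equation}\label{eq:deck}
j\cdot(t,s)=(t-j,\,j\cdot s).
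\end{equation}
It is equivariant for the action $(t',h)\cdot(t,s)=(t+t',h\cdot s)$ of $\tilde G$. Hence part \textup{(ii)} of Theorem \ref{thm:main} holds.
\end{proposition}

\begin{proof}
Equivariance holds because the circle is central. As $d\pi(X)=k$, the field $X$ is transverse to $S$, and $p$ is a local diffeomorphism. By \eqref{eq:chi}, the preimages of $x\in N$ are the $k$ points $(t,(-t)\cdot x)$ with $kt=\pi(x)$, and these form one orbit of \eqref{eq:deck}. Finally, $H$ preserves $\beta$ because it preserves $\sigma$.
\end{proof}

\section{The $b$-symplectic form on the cover}

The one-form $\iota_X\sigma$ is closed by Cartan's formula, and it is $G$-invariant because the circle is central. By Cartan's formula again, its contraction with any fundamental vector field is constant on $N$. Since fundamental vector fields annihilate $r$, Equation \eqref{eq:collar} shows that
\begin{equation}\label{eq:lambda}
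\lambda(\zeta)=\omega(X,\zeta_M)=\sigma(X,\zeta_M),\qquad\zeta\in\h,
\end{equation}
is constant on $N$. Thus $\lambda$ determines a closed invariant one-form on each $H$-orbit, namely the restriction of $\iota_X\sigma$.

\begin{proposition}\label{prop:form}
After reparametrizing $S=I\times\LL$ by a $K$-equivariant diffeomorphism which preserves $r$ and fixes $\LL$ pointwise, we have
\begin{equation}\label{eq:form}
p^*\omega=dt\wedge\Big(kc\,\frac{dr}{r}+\nu\Big)+\beta ,
\end{equation}
where $\nu$ is a smooth, closed, $K$-invariant one-form on $S$ which restricts to $\lambda$ on every $H$-orbit in $\LL$.
\end{proposition}

\begin{proof}
We have $p^*\alpha=kc\,dt$ and $p^*r=r$. The form $p^*\sigma$ is invariant under translations in $t$, so it can be read off at $t=0$:
$$p^*\sigma=dt\wedge\nu+\sigma_S,\qquad \nu=(\iota_X\sigma)|_S,\quad \sigma_S=\sigma|_S .$$
The form $\nu$ has the stated properties and keeps them under any reparametrization of the stated kind. It remains to turn $\sigma_S$ into $\beta$.

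For small $\epsilon$, the form $\sigma_S$ is non-degenerate on every level $\{r\}\times\LL$, since this is so for $r=0$ and $\LL$ is compact. As $S$ has odd dimension, the kernel of $\sigma_S$ is then a line field transverse to the levels. Hence there is a unique vector field $W$ on $S$ with
$$\iota_W\sigma_S=0,\qquad dr(W)=1 ,$$
and by uniqueness it is $K$-invariant. Its flow $\phi$ carries levels to levels, and these are compact. So $(r,x)\mapsto\phi_r(0,x)$ is a $K$-equivariant diffeomorphism of $S$ which preserves $r$ and fixes $\LL$. In the new parametrization $W=\partial_r$. The closed form $\sigma_S$ has no $dr$-component, so it is independent of $r$, and therefore equals $\beta$.
\end{proof}

We use this parametrization from now on. Being $K$-equivariant, it does not alter the formulas for the actions of $\Z_k$ and $\tilde G$ on $\tilde M$.

\section{The slice theorem}

Fix $z\in\LL$ and let $\OO=H\cdot z$. The group $\Z_k$ commutes with $H$, so it permutes the $H$-orbits in $\LL$. Let $\Z_l$ be the stabilizer of $\OO$, and put
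$$\hat H=\Z_l\cdot H\subset K .$$
Applying the symplectic slice theorem to $\hat H$ instead of $H$ takes care of the finite group from the start.

\begin{proposition}\label{prop:leaf}
The action of $H$ on $Y^H_z$ extends to an action of $\hat H$ by vector bundle automorphisms preserving $\omega_{MGS}$. A neighbourhood of $\OO$ in $(\LL,\beta)$ is $\hat H$-equivariantly symplectomorphic to an invariant open disc bundle $U\subset Y^H_z$, with $\OO$ corresponding to the zero section.
\end{proposition}

\begin{proof}
The compact groups $H\subset\hat H$ have the same Lie algebra and the same orbit through $z$, hence the same $\mathfrak{k}$, $V_z$ and $J$. Choose $\m$ and $\mathfrak{q}$ invariant under $\hat H_z$ and use them for both groups. The inclusion induces a map $Y^H_z\to Y^{\hat H}_z$ of vector bundles over $\OO$ which is bijective on fibres. It is thus an $H$-equivariant isomorphism, and it matches the two forms by \eqref{eq:MGS}. Now apply Theorem \ref{thm:symplectic} to $\hat H$.
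\end{proof}

\begin{definition}[The models]\label{def:model}
Give $\tilde E=T^*S^1\times Y^H_z$ the form \eqref{eq:model}, the product action of $\tilde G$, and the free action
$$j\cdot(t,a,y)=(t-j,\,a,\,j\cdot y)$$
of $\Z_l$. The two actions commute and preserve the form, so the form and the $\tilde G$-action descend to $E=\tilde E/\Z_l$. The kernel of the multiplication map $\tilde G\to G$ consists of the pairs $(-j,j)$ with $j\in S^1\cap H\subset\Z_l$. Such a pair acts on $\tilde E$ exactly as $j\in\Z_l$ does. Hence $G$ acts on $E$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (i) and (ii) are Propositions \ref{prop:group} and \ref{prop:cover}.

(iii) By Proposition \ref{prop:leaf} we may identify a neighbourhood of $\OO$ in $S$ with $B=I\times U$, in such a way that $\beta=\omega_{MGS}$. The maps $q_u(r,y)=(ur,uy)$, $0\le u\le1$, form an $\hat H$-equivariant deformation retraction of $B$ onto $\OO$, and $q_0^*\nu=\lambda$. Let $f(s)$ be the integral of $\nu$ along the path $u\mapsto q_u(s)$. Then $f$ is smooth and $\hat H$-invariant, and since $\nu$ is closed, the homotopy formula gives $\nu=\lambda+df$. Set
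$$a=r\,e^{f/(kc)},\qquad\text{so that}\qquad kc\,\frac{dr}{r}+\nu=kc\,\frac{da}{a}+\lambda .$$
Equation \eqref{eq:form} becomes
$$p^*\omega=kc\,dt\wedge\frac{da}{a}+dt\wedge\lambda+\omega_{MGS}.$$
We have $\partial a/\partial r>0$ along the compact set $\OO$, hence on all of $B$ after shrinking $I$ and $U$. Therefore
$$\Phi:S^1\times B\longrightarrow\tilde E,\qquad \Phi(t,r,y)=(t,a(r,y),y),$$
is an open embedding. It matches the critical hypersurfaces, maps $S^1\times\OO$ onto the zero section, and satisfies $\Phi^*\tilde\omega_0=p^*\omega$. As $a$ is $\hat H$-invariant, $\Phi$ commutes with both $\tilde G$ and $\Z_l$.

(iv) Every orbit in $Z$ meets $\LL$ because $\chi$ is onto. For $j\in\Z_k\setminus\Z_l$ the compact sets $j\cdot\OO$ and $\OO$ are disjoint, so we can shrink $B$ until $(j\cdot B)\cap B=\emptyset$ for all such $j$. By Proposition \ref{prop:cover}, $p$ then identifies $(S^1\times B)/\Z_l$ with an invariant open neighbourhood of $G\cdot z$ in $M$. The map into $E$ induced by $\Phi$ is the required $b$-symplectomorphism.

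(v) A Hamiltonian vector field $\zeta_\LL$ on the compact manifold $\LL$ vanishes at a maximum of its Hamiltonian. Evaluating the constant \eqref{eq:lambda} there gives $\lambda(\zeta)=0$. Whenever $\lambda=0$, the form \eqref{eq:model} is the product form. Conversely, a $\tilde G$-equivariant $b$-symplectomorphism preserves the functions $\omega(X,\zeta_M)$, and for the product form these vanish.
\end{proof}

We close with two remarks on the scope of the theorem, each illustrated by an example.

\begin{remark}\label{rem:sharp}
The proof of (v) only needs each field $\zeta_\LL$ to have a zero. So $\lambda=0$ if $H^1(\LL;\R)=0$, if $H$ is semisimple (brackets of symplectic vector fields are Hamiltonian), or if $\LL$ has non-zero Euler characteristic.

In general $\lambda$ depends on the circle. Suppose that (ii) and (iii) hold with the product form for some finite cover $S^1\times H'\to G$. Then the image of $S^1$ is a transverse central circle whose generator is $\omega$-orthogonal to all fundamental vector fields, so $\lambda=0$ for this circle. Since Theorem \ref{thm:main} applies to every transverse central circle, it yields a product model whenever one exists.
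\end{remark}

\begin{remark}\label{rem:finite}
The action of $j\in\Z_l$ on $Y^H_z$ is explicit. Choose $n\in H$ with $j\cdot z=n\cdot z$, so that $g=n^{-1}j$ fixes $z$. As $j$ is central,
$$j\cdot[h,w]=[hng,w]=[hn,g\cdot w],\qquad h\in H,\ w\in\m^*\times V_z .$$
If $j$ fixes $z$ this is a linear map of each fibre, and if $j\in H$ it is a left translation. These are the two types of model listed in \cite[Section 6]{BKM}. Example \ref{ex:spheres} shows that the general formula is needed.
\end{remark}

\begin{example}\label{ex:torus}
Let $M=\R\times\T^3$ with coordinates $(a,t,x,y)$, let $\kappa$ be irrational, and put
$$\omega=dt\wedge\frac{da}{a}+dx\wedge dy+\kappa\,dt\wedge dx .$$
This form is $b$-symplectic, and the leaves in $Z=\{a=0\}$ are the compact tori $\{t=\text{const}\}$. The group $G=\T^3$ acts freely by translations, preserves $\omega$, and has $Z$ as an orbit. So all the hypotheses of \cite[Theorem 3]{BKM} hold. For the circle which translates $t$ we find $\lambda=\kappa\,dx$.

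We claim that no product model exists, for any choice of circle and even without equivariance. Since $H$ is transitive on the leaf, $Y^H_z$ is a symplectic two-torus, of area $A$, say. Every form $\omega_{c'}$ is exact away from $a=0$. Hence the integral of $\omega_{c'}+\omega_{MGS}$ over a closed oriented surface avoiding the critical set lies in $\Z A$. In a quotient by $\Z_l$ such integrals lie in $\mathbb{Q}A$, as one sees by taking preimages.

On the other hand, every neighbourhood of $Z$ contains the tori $\{a=\delta,\ t=0\}$ and $\{a=\delta,\ y=0\}$ for small $\delta>0$, and their areas are $1$ and $\kappa$. The ratio is irrational, and it is the same for their preimages in any finite cover. So neither (iii) nor (iv) holds with the product form.
\end{example}

\begin{example}\label{ex:spheres}
We return to the last example of \cite{BKM}. Give $T^*S^1\times S^2\times S^2$ the sum of $\omega_2$ and the two standard area forms, and let $M$ be its quotient by $(t,a,x,y)\mapsto(t-\frac12,a,y,x)$. The group $G=S^1\times SO(3)$ acts by translating $t$ and rotating both spheres. Here $c=1$, $k=2$, $H=SO(3)$ and $\lambda=0$.

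The $H$-orbit of $z=(x,-x)$ is a Lagrangian sphere in the leaf, on which $\frac12\in\Z_2$ acts as the antipodal map. Thus $l=2$, $V_z=0$ and $Y^H_z=T^*S^2$, and the model is
$$E=(T^*S^1\times T^*S^2)/\Z_2 ,$$
where $\Z_2$ acts by the cotangent lift of $(t,x)\mapsto(t-\frac12,-x)$. Its zero section is not orientable. Either of the two special types in Remark \ref{rem:finite} would give an orientable zero section, so neither describes this orbit.
\end{example}

\end{document}
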